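\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fV}{\mathfrak V}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}

\title[Matrix inversion and the Fano family 2.21]
{Matrix inversion and the equivariant geometry of the Fano threefolds of family 2.21}
\author{Claude}
\date{Autonomous unpublished manuscript}

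\begin{document}

\begin{abstract}
Consider a smooth quadric threefold blown up along a twisted quartic, with a finite
group $G$ of automorphisms of invariant Picard rank one. Malbon and Pinardin showed
that it is $G$-birationally superrigid when $G\cong\fA_5\times\Z_2$ and not
$G$-solid otherwise, and that a subgroup $\Z_2^3$ is the only obstruction to
linearising the action. We give short proofs of both theorems, which need no
computer algebra, no Sarkisov links and no prior results on the
$\fA_5$-geometry of the quadric.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. Let $\pi\colon X\to Q$ be the blow-up of a rational
normal quartic $C_4$ on a smooth quadric $Q\subset\p^4$. These threefolds form the
Fano family 2.21.

Fix a finite group $G\subset\Aut(X)$ with $\Pic^G(X)\cong\Z$. One calls $X$
\emph{$G$-solid} if it is not $G$-birational to a $G$-Mori fibre space with a
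positive-dimensional base. It is \emph{$G$-superrigid} if, in addition, all
$G$-birational maps from $X$ to $G$-Mori fibre spaces are isomorphisms, and
\emph{$G$-rigid} if they are so up to $G$-birational self-maps of $X$. The action
is \emph{projectively linearisable} if it is birational to a biregular action on
$\p^3$, and \emph{linearisable} if the latter can be taken to come from a
four-dimensional representation of $G$. We reprove the two main theorems of Malbon
and Pinardin.

\begin{theo}[\cite{MP}]\label{theo:rigid}
For $X$ and $G$ as above, these statements are equivalent:
\begin{enumerate}
\item $G\cong\fA_5\times\Z_2$,
\item $X$ is $G$-rigid,
\item $X$ is $G$-superrigid,
\item $X$ is $G$-solid.
\end{enumerate}
\end{theo}

\begin{theo}[\cite{MP}]\label{theo:lin}
For $X$ and $G$ as above, these statements are equivalent:
\begin{enumerate}
\item the $G$-action is linearisable,
\item the $G$-action is projectively linearisable,
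\item no subgroup of $G$ is isomorphic to $\Z_2^3$.
\end{enumerate}
\end{theo}

The proofs in \cite{MP} go through six normal forms of $Q$ and use Magma at several
points. They also rest on the classification of non-canonical centres on the
$\fA_5$-quadric by Pinardin and Zhang \cite{PZ}, on two Sarkisov links of Kuznetsov
and Prokhorov \cite{KP}, and on a linearisation result for the quintic del Pezzo
threefold \cite{CTZ}. We use none of these. Every $X$ is given by two equations
$\tr(TA)=\tr(TA^{-1})=0$ in a symmetric $3\times3$ matrix $A$, and the birational
maps that we need are short formulas in $A$. Superrigidity comes down to comparing
the dimensions of the two eigenspaces of the involution $A\mapsto A^{-1}$ on a
quotient of $H^0(X,-K_X)$.

The connection with matrix inversion is an observation of Dolgachev, which Malbon
\cite{Ma} applied to general members of the family. Combining Corti's inequality
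with Nadel vanishing is the method of \cite{CS} and \cite{PZ}. Other borrowed ideas
are credited where they occur.

\section{The automorphism group of $X$}

\subsection{A matrix model}

Write $v\cdot w$ for the standard bilinear form on $\C^n$, and $\p^5$ for the
projective space of symmetric $3\times3$ matrices. Let $E$ be the exceptional
divisor of $\pi$, and put $L_1=\pi^*\cO_Q(1)$, $L_2=2L_1-E$ and
$L=L_1+L_2=-K_X$. Then $L^3=28$. Part (3) of the next statement recovers the product
decomposition of \cite{Ma}.

\begin{prop}\label{prop:model}
There is an invertible symmetric matrix $T$, which is a polynomial in $T^2$, with
the following properties.
\begin{enumerate}
\item $X$ is the closure in $\p^5\times\p^5$ of
$$X^\circ=\{([A],[A^{-1}]) : \det A\neq0,\ \tr(TA)=\tr(TA^{-1})=0\}.$$
The first projection is $\pi$, its image is $Q=\{\tr(TA)=\tr(T\adj A)=0\}$, and
$C_4$ is the locus of rank one in $Q$.
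\item At no point of $X^\circ$ is $ATA$ proportional to $T$.
\item $\Aut(X)=\Aut(Q,C_4)\times\langle\tau\rangle$, where $\tau$ swaps the factors
and $\Aut(Q,C_4)$ is the centraliser of $T$ in $\SO_3$, acting by conjugation.
\end{enumerate}
\end{prop}

\begin{proof}
We may take $\p^4=\{\tr A=0\}$ and $C_4=\{[vv^\top]:v\cdot v=0\}$. For a symmetric
matrix $S$ of rank $1$, $2$ or $3$, the quadratic form $\tr(S\adj A)$ on $\p^5$ has
rank $3$, $4$ or $6$, as one sees by diagonalising $S$ by a congruence. In
particular it does not vanish on $\p^4$, so these forms fill the six-dimensional
space $H^0(\p^4,\mathcal I_{C_4}(2))$. Hence $Q$ is cut out by such a form, with $S$
invertible because $Q$ has rank five, and $X$ is the closure of the graph of
$\adj|_Q$. The differential of $\tr(SA^{-1})$ is
$\dot A\mapsto-\tr(A^{-1}SA^{-1}\dot A)$. As $Q$ is smooth,
\begin{equation}\label{eq:smooth}
\text{no invertible $[A]\in Q$ has $A^2$ proportional to $S$.}
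\end{equation}

The stabiliser of $C_4$ in $\Aut(\p^4)$ is $\SO_3\cong\mathrm{PGL}_2$, and
$g\in\SO_3$ preserves $Q$ exactly when $gSg^{-1}=cS$ for a scalar $c$. If $c\ne1$,
then $\tr S=\tr S^{-1}=0$, so $S^3$ is scalar and $A=S^{-1}$ violates
\eqref{eq:smooth}. Thus $\Aut(Q,C_4)$ is the centraliser of $S$.

Choose a polynomial $R$ in $S$ with $R^4=S$, put $T=R^2$, and substitute $RAR$ for
$A$. This gives (1), turns \eqref{eq:smooth} into (2), and does not change the
action of $\Aut(Q,C_4)$. The swap $\tau$ now preserves $X$ and exchanges $L_1$ with
$L_2$. These classes are nef and not ample, so they span the nef cone. Up to
composition with $\tau$, any automorphism therefore preserves $L_1$, and so lies in
$\Aut(Q,C_4)$.
\end{proof}

We denote a point of $X^\circ$ simply by $[A]$. We are free to rescale $T$ and to
conjugate it by $\SO_3$.

\subsection{Finite subgroups}

Let $\Gamma$ be the projection of $G$ to $\SO_3$. It is cyclic, dihedral, or one of
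$\fA_4,\fS_4,\fA_5$, and isomorphic finite subgroups of $\SO_3$ are conjugate. Since
$\Pic^G(X)\cong\Z$, either $G=\Gamma\times\langle\tau\rangle$ or $G$ is the graph of
a surjection $\Gamma\to\langle\tau\rangle$. In particular,
$G\cong\fA_5\times\Z_2$ if and only if $\Gamma\cong\fA_5$. Let $\fV\cong\Z_2^2$ and
$\fS\cong\fS_4$ be the groups of diagonal and of monomial matrices in $\SO_3$.

\begin{lemm}\label{lemm:cases}
We may assume that one of the following holds.
\begin{enumerate}
\item[(I)] $T=\diag(t,1,1)$, and $\Gamma$ preserves the first coordinate axis.
\item[(II)] $\Gamma\subset\fV$, and no eigenspace of $T^2$ contains a
non-degenerate plane.
\item[(III)] $T=I$, and $\Gamma$ is isomorphic to $\fA_4$, $\fS_4$ or $\fA_5$.
\end{enumerate}
\end{lemm}

\begin{proof}
The groups in (III) act irreducibly, so for them $T$ is scalar. Let $\Gamma$ be
cyclic or dihedral, so that it preserves a non-isotropic line. The matrices $T$ and
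$T^2$ have the same eigenspaces. If one of these contains a non-degenerate plane,
then either $T$ is scalar or $\Gamma$ preserves this plane, and we get (I).

Suppose that none does. An element of $\Gamma$ of order at least three would have
distinct eigenvalues, so its two isotropic eigenvectors $e_\pm$ would be
eigenvectors of $T$. Since $T$ is symmetric and $e_+\cdot e_-\neq0$, they would span
a non-degenerate plane in one eigenspace. So there is no such element, and we get
(II).
\end{proof}

\section{Equivariant rigidity}

This section proves Theorem~\ref{theo:rigid}. After listing the standard tools, we
establish superrigidity for $\fA_5\times\Z_2$, and then give two fibrations that
cover all other groups.

\subsection{Singularities of mobile linear systems}\label{sec:tools}

Let $\cM\subset|nL|$, with $n>0$, be a mobile $G$-invariant linear system, and let
$M_1,M_2$ be general members. We use three results.
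\begin{enumerate}
\item[(a)] \emph{Noether--Fano inequality} \cite[Theorem~3.2.6]{CS}. If
$(X,\frac1n\cM)$ is canonical for all such $\cM$, then $X$ is $G$-superrigid.
\item[(b)] \emph{Inequalities of Corti and Pukhlikov}
\cite[Theorem~3.1, Corollary~3.4]{Co}. A curve along which $(X,\frac2n\cM)$ is not
log canonical has coefficient greater than $n^2$ in $M_1\cdot M_2$. If a point $P$
is a non-canonical centre of $(X,\frac1n\cM)$, then $\mult_P(M_1\cdot M_2)>4n^2$.
\item[(c)] \emph{Nadel vanishing} \cite[Section~9.4]{La}. For rational $0<c<2$, the
multiplier ideal $\cJ_c$ of $\frac cn\cM$ satisfies $H^i(X,\cJ_c(L))=0$ for $i>0$,
because $L-K_X-cL$ is ample.
\end{enumerate}
The zero set of $\cJ_c$ is the non-klt locus of $(X,\frac cn\cM)$, and $\cJ_c$ is
radical wherever this pair is log canonical.

\subsection{Superrigidity in the icosahedral case}

\begin{prop}\label{prop:superrigid}
If $G\cong\fA_5\times\Z_2$, then $X$ is $G$-superrigid.
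\end{prop}

In this subsection $T=I$, $\Gamma\cong\fA_5$ and
$G=\Gamma\times\langle\tau\rangle$. Put $E'=\tau(E)$, so that $L\sim E+E'$, and let
$\Delta=E\cap E'$ with its reduced structure. The fibre of $\cO_X(-L)$ at
$([A],[B])$ is spanned by $A\otimes B$. We linearise $L$ by letting $\Gamma$
conjugate the two tensor factors and $\tau$ swap them. Superscripts $\pm$ denote the
eigenspaces of $\tau$.

\begin{lemm}\label{lemm:geometry}
The following statements hold.
\begin{enumerate}
\item $X\setminus X^\circ=E\cup E'$. The fixed locus of $\tau$ is $\Delta$, which
is the diagonal copy of $C_4$. In particular $L\cdot\Delta=8$.
\item Each $\Gamma$-orbit in $C_4$ or in $E\cup E'$ has length $12$, $20$, $30$ or
$60$. An element of order five has no fixed point in $X^\circ$.
\item The irreducible summands of the $\Gamma$-module $H^0(X,L)^+$ have dimensions
$1,4,5$, and the first one vanishes nowhere on $X^\circ$. Those of $H^0(X,L)^-$ have
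dimensions $3,4$, and the base locus of $H^0(X,L)^-$ is $\Delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
At any point $([A],[B])\in X$ the product $AB$ is scalar. If $A$ has rank two, then
$[B]=[\adj A]$ has rank one, so $X\setminus X^\circ=E\cup E'$. This ample divisor is
connected, so $\Delta\neq\emptyset$. A point of $\Delta$ is
$([vv^\top],[ww^\top])$ with $v,w$ isotropic and orthogonal, hence proportional.
Since $\SO_3$ is transitive on $C_4$, the curve $\Delta$ is as stated.

If $[A]\in X^\circ$, then $A$ has characteristic polynomial $\lambda^3-\det A$. So
$A^2$ is not scalar, and $\tau$ moves $[A]$. Moreover, the stabiliser of $[A]$ in
$\SO_3$ permutes three orthogonal eigenlines, so it embeds in $\fS_4$. The
stabiliser in $\Gamma$ of a point of $C_4$, and hence of $E$ or $E'$, is cyclic.
This proves (1) and (2).

Let $U_k$ be the irreducible $\SO_3$-module of dimension $k$. The symmetric bilinear
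forms in $(A,B)$ make up $U_1\oplus U_5\oplus U_9$, and the skew forms make up
$U_3\oplus U_7$. Here $U_1$ is spanned by $\tr(AB)$, which has no zero on $X^\circ$.
The highest weight vector of $U_9$ is a product of two linear forms, so it is
non-zero on $X$. The skew forms cut out $\Delta$, while $U_3$, spanned by the
entries of $AB-BA$, vanishes on $X$. Hence $U_1\oplus U_9\oplus U_7$ injects into
$H^0(X,L)$, and equals it because $h^0(X,L)=\frac12L^3+3=17$.

On elements of $\Gamma$ of orders $2,3,5$, the character of $U_9$ is $1,0,-1$ and
that of $U_7$ is $-1,1,\frac{-1\pm\sqrt5}2$. By the character table of $\fA_5$,
these modules split as $4+5$ and $3+4$.
\end{proof}

As in \cite{PZ}, the orbit lengths restrict the invariant curves of low degree.

\begin{lemm}\label{lemm:curves}
Let $Z\ne\Delta$ be a $G$-irreducible curve with $L\cdot Z<28$. Then
$L\cdot Z\geq24$. More precisely:
\begin{enumerate}
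\item if $Z$ meets $X^\circ$, then $L\cdot Z=24$ and $Z\cap E$ is a $\Gamma$-orbit
of twelve smooth points of $Z$;
\item if $Z\subset E\cup E'$, then $Z$ has twelve connected components.
\end{enumerate}
\end{lemm}

\begin{proof}
In the first case $E\cdot Z=E'\cdot Z=\frac12L\cdot Z$ is positive, less than $14$,
and a sum of orbit lengths. So $Z$ meets $E$ in one orbit of length twelve, with
intersection multiplicity one at each point.

In the second case $Z=Z'\cup\tau(Z')$, where $Z'\subset E'$ is $\Gamma$-invariant
and has no component in $E$. View $\p^4$ as the space of binary quartics, and $C_4$
as the curve of fourth powers. Both basic invariants $\tr A^2$ and $\det A$ vanish
on $\pi(E')$, so this surface consists of quartics with a triple root. These form
the image of the injective equivariant morphism
$$\p^1\times\p^1\to\p^4,\qquad(l,m)\mapsto l^3m.$$
Let the preimage of $\pi(Z')$ have degrees $a$ and $b$ over the two factors. Then
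$3a+b=L_1\cdot Z'\leq L\cdot Z'\leq13$, while $a+b$, the intersection number with
the diagonal, is a sum of orbit lengths. Hence $(a,b)=(0,12)$. Thus
$L\cdot Z\geq24$, and $Z'$ consists of twelve disjoint curves, each meeting
$\Delta$. Since $Z'\cap\tau(Z')\subset\Delta$ is fixed pointwise by $\tau$, the
curve $Z$ has twelve connected components.
\end{proof}

The next lemma is the main step. It applies to singular and reducible curves alike,
so no classification of curves is needed.

\begin{lemm}\label{lemm:key}
Let $Z$ be a $G$-orbit in $X\setminus\Delta$, or a curve as in
Lemma~\ref{lemm:curves}, with its reduced structure. If $H^1(Z,L|_Z)=0$, then the
restriction map $H^0(X,L)\to H^0(Z,L|_Z)$ is not surjective.
\end{lemm}

\begin{proof}
Assume that it is surjective. If $Z\subset E\cup E'$, then $Z$ consists of at least
$24$ points or of twelve disjoint curves. As $L$ is very ample, this gives
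$h^0(Z,L|_Z)\geq24>17$. So $Z$ meets $X^\circ$. By Lemma~\ref{lemm:geometry}(3), the
numbers $h^\pm=\dim H^0(Z,L|_Z)^\pm$ satisfy
\begin{equation}\label{eq:dims}
h^+\in\{1,5,6,10\},\qquad h^-\in\{0,3,4,7\}.
\end{equation}
In particular $h^+\neq h^-$. This excludes orbits, since $\tau$ acts freely on them.

So $Z$ is a curve of degree $24$, and $\Sigma=Z\cap\Delta$ is empty or consists of
twelve smooth points. The quotient map $Z\to Z/\tau$ is \'etale away from $\Sigma$,
and $\tau$ acts trivially on the fibres of $L$ over $\Sigma$. The two eigensheaves
of the direct image of $L|_Z$ are therefore line bundles, with pull-backs $L|_Z$ and
$L|_Z(-\Sigma)$. Riemann--Roch on $Z/\tau$ gives $h^+-h^-=\frac12|\Sigma|$. Now
\eqref{eq:dims} forces $|\Sigma|=12$ and $(h^+,h^-)=(6,0)$ or $(10,4)$. Thus
$h^0(Z,L|_Z)$ is $6$ or $14$.

Let $g\in\Gamma$ have order five. Since $Z\setminus X^\circ=\Sigma$ is an orbit of
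length twelve, $g$ fixes exactly two points of $Z$, both smooth. The Hurwitz formula
gives $\chi(\cO_Z)=5\chi(\cO_{Z/g})-4$; it is valid here because the singular points
of $Z$ lie in free orbits of $g$. Hence $h^0(Z,L|_Z)=24+\chi(\cO_Z)$ is divisible by
five, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:superrigid}]
Take $\cM$ as in Section~\ref{sec:tools}, and let $\Lambda$ be the locus where
$(X,\frac2n\cM)$ is not log canonical. It is $G$-invariant, has dimension at most
one, and contains the zero set of $\cJ_c$ for every $c<2$. By (b), its curves have
total degree less than $28$. We claim that $\Lambda\subset\Delta$.

Suppose that $\Lambda$ contains a $G$-irreducible curve $Z\neq\Delta$. By
Lemma~\ref{lemm:curves}, $Z$ has degree at least $24$ and every $G$-irreducible
curve has degree at least $8$, so $\Lambda$ contains no other curve. Let $c<2$ be
the log canonical threshold of $\frac1n\cM$ at the generic points of $Z$. Then
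$\cJ_c\subset\mathcal I_Z$, and the quotient has finite support. By (c),
$H^i(X,\mathcal I_Z(L))=0$ for $i>0$. As $H^1(X,L)=0$, this contradicts
Lemma~\ref{lemm:key}.

Suppose next that $\Lambda\setminus\Delta$ contains a $G$-orbit $Z$. For $c<2$ close
to $2$, the points of $Z$ are isolated zeros of $\cJ_c$. By (c), the map
$H^0(X,L)\to H^0(Z,L|_Z)$ is surjective, again against Lemma~\ref{lemm:key}. The
claim follows.

Now let $F$ be an exceptional divisor over $X$, of discrepancy $k\geq1$, along which
$\frac1n\cM$ has multiplicity greater than $k$. Then $\frac2n\cM$ has multiplicity
greater than $k+1$, so the centre of $F$ lies in $\Lambda\subset\Delta$.

If the centre is $\Delta$, then $\mult_\Delta\cM>n$. Each fibre of $E\to C_4$ has
degree one and meets $\Delta$, so $E$ is a fixed component of $\cM$, which is
absurd.

If the centre is a point, choose eight points $P_1,\dots,P_8\in\Delta$ in its orbit.
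Write $M_1\cdot M_2=\mu\Delta+\Omega$, where $\Omega$ does not contain $\Delta$. The
divisor of a general section in $H^0(X,L)^-$ contains all the $P_i$ and no component
of $\Omega$. By (b),
$$28n^2=8\mu+L\cdot\Omega\geq\sum_{i=1}^8(\mu+\mult_{P_i}\Omega)>32n^2,$$
which is also absurd. So $(X,\frac1n\cM)$ is canonical, and (a) applies.
\end{proof}

\subsection{Non-solidity for the other groups}\label{sec:nonsolid}

\begin{prop}\label{prop:nonsolid}
If $G\not\cong\fA_5\times\Z_2$, then $X$ is not $G$-solid.
\end{prop}

\begin{proof}
It suffices to find a non-constant equivariant rational map from $X$ that contracts
a rational curve through a general point. Indeed, equivariant compactification,
resolution and Stein factorisation turn it into a fibration with uniruled general
fibre. The relative $G$-minimal model program then ends with a $G$-Mori fibre space
over a base of positive dimension.

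Let $\Gamma$ be cyclic or dihedral. We use two pencils exchanged by $\tau$, as
\cite{MP} does when $\Aut(X)$ is finite. We may assume that $\Gamma$ preserves the
first coordinate axis. Since $T$ is invertible, the entries $a_{11},a_{12},a_{13}$
of $A$ are linearly independent on $Q$. Applying $\tau$, the same holds for
$\adj A$. So at a general point of $X$ we can write
\begin{equation}\label{eq:pq}
A=\begin{pmatrix}1&p^\top\\ p&N\end{pmatrix},\qquad
[A^{-1}]=\left[\begin{pmatrix}1&q^\top\\ q&*\end{pmatrix}\right],\qquad Nq=-p,
\end{equation}
with $p,q\in\C^2$ and $N$ invertible. The group $\Gamma$ acts on $p$ and $q$ through
one embedding into $\mathrm O_2$, and $\tau$ exchanges them. Thus
$([p],[q])\colon X\dashrightarrow\p^1\times\p^1$ is equivariant and non-constant.
Its fibre over $([p_0],[q_0])$ is given by the two linear conditions $p\in\C p_0$
and $Nq_0\in\C p_0$. Such a linear section of $Q$ is covered by lines or conics.

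Otherwise we may assume that $T=I$ and $\Gamma\subset\fS$. The map
$$\delta\colon X\dashrightarrow\p^2,\qquad
([A],[B])\mapsto\Bigl[\frac{b_{23}}{a_{23}}:\frac{b_{31}}{a_{31}}:
\frac{b_{12}}{a_{12}}\Bigr]$$
is equivariant, where $\fS$ permutes the coordinates of the open torus and $\tau$
inverts them. Let $D=\diag(d_1,d_2,d_3)$ and $A=D+s\,uu^\top$, and let $(i,j,k)$ run
over the cyclic permutations of $(1,2,3)$. Then
$$(\adj A)_{jk}=-d_ia_{jk},\qquad
\tr\adj A=\sum d_jd_k+s\sum u_i^2(d_j+d_k).$$
Take $s=-\tr D/(u\cdot u)$, so that $\tr A=0$. The equation $\tr\adj A=0$ becomes
$$\sum u_i^2\,(d_j^2+d_jd_k+d_k^2)=0.$$
It defines an irreducible threefold $Y\subset\p^2_d\times\p^2_u$. For a general
point of $Y$, the off-diagonal entries of $A$ determine $s\,uu^\top$, and hence $D$.
So $Y\dashrightarrow Q$ is generically injective, and therefore birational. It
identifies $\delta$ with the projection $Y\to\p^2_d$, whose general fibre is a
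conic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rigid}]
The implications $(3)\Rightarrow(2)\Rightarrow(4)$ hold by definition.
Propositions~\ref{prop:superrigid} and~\ref{prop:nonsolid} give $(1)\Rightarrow(3)$
and $(4)\Rightarrow(1)$.
\end{proof}

\section{Linearisation}

We turn to Theorem~\ref{theo:lin}. We begin with the obstruction, then linearise the
unobstructed groups in cases (II) and (III) of Lemma~\ref{lemm:cases}, and finish
with case (I).

\subsection{The obstruction}

For a finite group acting faithfully on a smooth projective variety, the following
properties are equivariant birational invariants: that every invariant line bundle
admits a linearisation \cite[Theorem~A.1]{BCDP}, and, if the group is abelian, that
there is a fixed point \cite[Proposition~5.3]{RY}. We combine them exactly as in
\cite{MP}; only the computation of fixed points differs.

\begin{prop}\label{prop:obstruction}
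If $\Z_2^3$ embeds in $G$, then the action is not projectively linearisable.
\end{prop}

\begin{proof}
We may assume that $G\cong\Z_2^3$. This group does not embed in $\SO_3$, so we may
take $G=\fV\times\langle\tau\rangle$ and $T=\diag(t_1,t_2,t_3)$. A $\fV$-fixed point
$[A]\in\p^5$ is diagonal, or has $a_{jk}=a_{kj}$ as its only non-zero entries. In
the latter case $\tr(T\adj A)=-t_ia_{jk}^2\neq0$, so $[A]\notin Q$. A diagonal point
of $Q$ satisfies $\sum t_ia_{ii}=\sum t_ia_{jj}a_{kk}=0$, which forces it to be
invertible. If $\tau$ fixed it, then $ATA=A^2T$ would be proportional to $T$,
against Proposition~\ref{prop:model}(2). Hence $X^G=\emptyset$.

The group $\Pic^G(X)$ is generated by $K_X$, which is linearised. So any action on
$\p^3$ birational to ours comes from a representation of the abelian group $G$. Such
an action has a fixed point, a contradiction.
\end{proof}

\subsection{Fixed points and orthogonal frames}

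\begin{prop}\label{prop:frames}
In cases {\rm(II)} and {\rm(III)}, the action is linearisable if $G$ has no subgroup
$\Z_2^3$.
\end{prop}

A \emph{frame} is an unordered triple of pairwise orthogonal non-isotropic lines in
$\C^3$. Frames form the threefold $\cF=\SO_3/\fS$, which is the open orbit of the
quintic del Pezzo threefold in Mukai's description \cite{Mu}. Thus
Lemma~\ref{lemm:eigenframe} below replaces the link to that threefold in \cite{KP},
and Lemma~\ref{lemm:S4} reproves a case of \cite[Example~7.2]{CTZ}.

\begin{lemm}\label{lemm:fixed}
Under the hypotheses of Proposition~\ref{prop:frames}, the group $G$ is isomorphic
to $\Z_2$, $\Z_2^2$ or $\fS_4$, and it fixes a point of $X^\circ$.
\end{lemm}

\begin{proof}
In case (III), $\Gamma$ contains $\Z_2^2$, so $\tau\notin G$. We may then take
$\Gamma=\fS$, with $G$ the graph of the sign character. This group fixes
$[\diag(1,\omega,\omega^2)]$, where $\omega$ is a primitive cube root of unity.

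In case (II), $G$ is a proper subgroup of $\fV\times\langle\tau\rangle$. So
$G=\langle g,h\tau\rangle$ for some $g,h\in\Gamma$, possibly trivial. Let $R$ be a
polynomial in $h$ with $R^2=h$, and put $M=hT$. For a non-isotropic eigenvector $v$
of $g$, the matrix
$$A=R\Bigl(I-\frac{2vv^\top}{v\cdot v}\Bigr)R$$
satisfies $gAg=A=hA^{-1}h$. It therefore gives a fixed point in $X^\circ$ as soon as
$\tr(TA)=0$, that is,
\begin{equation}\label{eq:v}
(\tr M)\,v\cdot v=2\,v\cdot Mv.
\end{equation}
Since $M^2=T^2$, the symmetric matrix $M$ is not scalar on any non-degenerate plane.
If $g=1$, the conic \eqref{eq:v} is thus different from the conic $v\cdot v=0$, and
$v$ exists.

If $g\ne1$, then $M$ acts on the axis of $g$ by some $m\neq0$, and preserves the
$(-1)$-eigenplane. Take isotropic vectors $e_\pm$ in this plane with
$e_+\cdot e_-=1$. Then $\tr M=m+2e_+\cdot Me_-$, and for $v=se_++e_-$ equation
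\eqref{eq:v} reads
$$(e_+\cdot Me_+)s^2-ms+e_-\cdot Me_-=0.$$
The outer coefficients are not both zero, since $M$ is not scalar on the plane. So
there is a root $s\neq0$, and then $v\cdot v=2s\neq0$.
\end{proof}

\begin{lemm}\label{lemm:eigenframe}
If $G$ fixes a point of $X^\circ$, then $X$ is $G$-birational to $\cF$ for some
embedding $G\hookrightarrow\SO_3$.
\end{lemm}

\begin{proof}
Write the fixed point as $[PP^\top]$, and put $A=PCP^\top$. The equations of
$X^\circ$ become
$$\tr(T_1C)=\tr(T_2C^{-1})=0,\qquad
T_1=P^\top TP,\quad T_2=P^{-1}T(P^{-1})^\top.$$
As $C=I$ is a solution, $T_1$ and $T_2$ are traceless. They are not proportional, by
Proposition~\ref{prop:model}(2), so $\theta(z)=(z\cdot T_2z)/(z\cdot T_1z)$ is a
non-constant rational function on $\p^2$. To a general frame, spanned by orthonormal
vectors $f_1,f_2,f_3$, assign the matrix
$$C=\sum\theta(f_i)\,f_if_i^\top.$$
Then $\tr(T_1C)=\tr T_2=0$ and $\tr(T_2C^{-1})=\tr T_1=0$, so $[C]$ is a point of
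$X^\circ$. The eigenvalues $\theta(f_i)$ are distinct, because otherwise $\theta$
would be constant on a general line $f_1^\perp\subset\p^2$. So the frame is
recovered as the set of eigenlines of $C$, and the map $\cF\dashrightarrow X$ is
birational.

Each element of $G$ acts by $[C]\mapsto[\gamma C^{\pm1}\gamma^\top]$ for some
$\gamma\in\mathrm{GL}_3$. It fixes $[I]$, so we can scale $\gamma$ to lie in
$\SO_3$. Since $C$ and $C^{-1}$ have the same eigenlines, the element acts on $\cF$
as $\gamma$. The actions of $G$ on $X$ and of $\SO_3$ on $\cF$ are faithful, so this
defines an embedding.
\end{proof}

\begin{lemm}\label{lemm:S4}
The action of $\fS$ on $\cF$ is birational to a three-dimensional representation.
\end{lemm}

\begin{proof}
Let $U$ be the space of quadratic forms spanned by $z_2z_3$, $z_3z_1$, $z_1z_2$. The
group $\fS$ acts faithfully on $\p(U)$, and evaluation $z\mapsto\mathrm{ev}_z$ is
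the standard Cremona map $\p^2\dashrightarrow\p(U^\vee)$. The forms in $U$ are
traceless, so $\sum\mathrm{ev}_{f_i}=0$ for every orthonormal basis. Hence exactly
one $[\phi]\in\p(U)$ vanishes on a general frame.

Let $\cF'$ be the irreducible threefold of frames with a marked line $\C z$. The pair
$([\phi],[\mathrm{ev}_z])$ defines an equivariant rational map from $\cF'$ to the
incidence threefold $W\subset\p(U)\times\p(U^\vee)$. For a general marked frame this
pair determines $\C z$. It also determines the other two lines, as the zeros of
$\phi$ on $z^\perp$. Indeed $\phi|_{z^\perp}\neq0$, because no non-zero form in $U$
has a linear factor with three non-zero coefficients. So $\cF'\dashrightarrow W$ is
birational, and we obtain equivariant inclusions of fields
$$\Bbbk=\C(\p(U))\subset\C(\cF)\subset\C(W).$$

Over $\p(U)$, the variety $W$ is the projectivisation of a linearised vector bundle,
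and $U$ is birational to a linearised line bundle. Such bundles have bases of
invariant rational sections, by Hilbert's Theorem~90. So both $\C(W)$ and $\C(U)$
are generated over $\Bbbk$ by one invariant function. By L\"uroth's theorem applied
to $\Bbbk^\fS\subset\C(\cF)^\fS\subset\C(W)^\fS$, we have
$\C(\cF)^\fS=\Bbbk^\fS(s)$ for some $s$. Then $\C(\cF)=\Bbbk(s)$, since both fields
have degree $24$ over $\Bbbk^\fS(s)$. Thus $\C(\cF)\cong\C(U)$ equivariantly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frames}]
By Lemmas~\ref{lemm:fixed} and~\ref{lemm:eigenframe}, $X$ is $G$-birational to
$\cF$, and the image of $G$ in $\SO_3$ is conjugate to a subgroup of $\fS$. By
Lemma~\ref{lemm:S4}, $X$ is $G$-birational to $\p(U\oplus\C)$.
\end{proof}

\subsection{Groups preserving an axis}

\begin{prop}\label{prop:axis}
In case {\rm(I)}, the action is linearisable if $G$ has no subgroup $\Z_2^3$.
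\end{prop}

The idea of passing to a second quadric and applying monomial maps comes from
\cite{MP}. Here the quadric is a consequence of the Cayley--Hamilton identity, and
one change of basis treats all the groups.

\begin{lemm}\label{lemm:quadric}
In case {\rm(I)}, $X$ is $G$-birational to the affine quadric
$$\{(u,v)\in\C^2\times\C^2:u\cdot u+v\cdot v=1\},$$
on which $\Gamma\subset\mathrm O_2$ acts diagonally and $\tau(u,v)=(u,-v)$.
\end{lemm}

\begin{proof}
In the notation \eqref{eq:pq}, the equations of $Q$ are $\tr N=-t$ and
$t\det N=t+p\cdot p$. The function $p\cdot p$ is not identically zero, and by
symmetry neither is $q\cdot q$. When $q\cdot q\neq0$, the symmetric matrix $N$ is
determined by its trace and by $Nq=-p$. So $(p,q)$ is generically injective on $X$.
Evaluating the identity $N^2+tN+(\det N)I=0$ as a quadratic form at $q$, we find
$$p\cdot p-t\,p\cdot q+q\cdot q+t^{-1}(p\cdot p)(q\cdot q)=0.$$
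Divide by $(p\cdot p)(q\cdot q)$, and make the birational substitution
$$u=\frac p{p\cdot p}+\frac q{q\cdot q},\qquad
v=\frac p{p\cdot p}-\frac q{q\cdot q}.$$
The result is $(2-t)\,u\cdot u+(2+t)\,v\cdot v=-4/t$. Here $t\neq\pm2$, since
otherwise $\diag(-t/2,1,1)$ would violate Proposition~\ref{prop:model}(2). It
remains to rescale $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:axis}]
In isotropic coordinates, the quadric of Lemma~\ref{lemm:quadric} is
$u_+u_-+v_+v_-=1$. The function $r=u_+u_-$ is invariant, and
$\C(X)=\C(r,u_+,v_+)$. The subgroup $G_0=G\cap(\SO_2\times\langle\tau\rangle)$
multiplies $u_+$ and $v_+$ by characters. This settles the case $G=G_0$.

Otherwise, pick $\sigma\in G\setminus G_0$. After rescaling the coordinates,
$\sigma$ exchanges $u_+$ with $u_-$ and $v_+$ with $v_-$. It is an involution which
inverts $G_0$, so it commutes with the involutions of $G_0$. Hence $G_0$ contains no
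$\Z_2^2$, and being a finite subgroup of $\C^*\times\Z_2$, it is cyclic. By the
Smith normal form, the lattice of monomials in $u_+,v_+$ has a basis $x,y$ such that
$G_0$ fixes $y$.

The products $x\sigma(x)$ and $y\sigma(y)$ form a basis of the lattice of monomials
in $r$ and $1-r$. Modulo squares in $\C(r)$, they are thus two distinct classes
among $r$, $1-r$ and $r(1-r)$. The M\"obius transformations preserving
$\{0,1,\infty\}$ induce all permutations of these three classes. So there is a
generator $\rho$ of $\C(r)$ such that, after multiplying $x$ and $y$ by elements of
$\C(r)$,
$$x\sigma(x)=\rho,\qquad y\sigma(y)=1-\rho.$$
Put $x'=\sigma(x)$ and $y'=\sigma(y)$. Then $(x,x',y,y')$ maps $X$ birationally onto
the quadric $xx'+yy'=1$, on which $G$ acts linearly and fixes the point $(0,0,1,1)$.
The projection $[x:x':y-1:y'-1]$ from this point linearises the action.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lin}]
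Clearly $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is
Proposition~\ref{prop:obstruction}. Lemma~\ref{lemm:cases}, together with
Propositions~\ref{prop:frames} and~\ref{prop:axis}, gives $(3)\Rightarrow(1)$.
\end{proof}

\end{document}
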